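# An elementary proof of the Ma–Moroz asymptotics for the critical Schrödinger equation with combined powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Moroz determined the sharp behaviour, as $\lambda\to0$, of the ground states of $-\Delta u+u=u^{2^*-1}+\lambda u^{q-1}$ in $\mathbb R^N$. We give a short proof of their theorem. It rests on a two-sided pointwise comparison with the Talenti function and on an identity for the energy defect. It uses no minimisation, concentration-compactness, Moser iteration or linearised operator. It applies to all positive finite-energy solutions and gives the leading constant in every estimate.

## 1. Introduction

### Setting

We study positive solutions $u\in H^1(\mathbb R^N)$ of

$$-\Delta u+u=u^{p-1}+\lambda u^{q-1},\qquad p=2^*=\frac{2N}{N-2},\qquad \lambda>0. \tag{1}$$

Throughout, either $N\ge4$ and $2<q<p$, or $N=3$ and $4<q<6$.

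We quote only the following classical facts about an individual solution. Every positive $H^1$ solution of (1) is $C^2$. After a translation, which we always make, it is radial with $u'(r)<0$ for $r>0$, and both $u$ and $u'$ decay exponentially [BK, GNN, BL]. We assume no uniformity in $\lambda$ in these facts.

Put

$$a=\frac{N-2}{2}=\frac2{p-2},\qquad \sigma=\frac{p-2}{q-2}>1,\qquad \kappa=\frac{2(p-q)}{q(p-2)}=1-\frac{N(q-2)}{2q}.$$

The Talenti function

$$U(x)=b\,(1+|x|^2)^{-a},\qquad b=[N(N-2)]^{a/2},$$

solves $-\Delta U=U^{p-1}$. Write $U_\rho(x)=\rho^{-a}U(x/\rho)$ and $I_s=\int_{\mathbb R^N}U^s$. Then $I_s<\infty$ exactly when $s>N/(N-2)$, and $\|\nabla U\|_2^2=I_p$. The *energy defect* of $u$ is

$$\delta=\|\nabla U\|_2^2-\|\nabla u\|_2^2 .$$

Both terms are invariant under the dilations $u\mapsto\rho^{-a}u(\cdot/\rho)$.

We write $A\simeq B$ if $A/B\to1$ as $\lambda\to0$. We write $A\sim B$ if $A/B$ lies between two positive constants for small $\lambda$.

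### The theorem of Ma and Moroz

**Theorem A** ([MM, Theorem 2.1]). *Let $u=u_\lambda$ be positive ground states of (1), that is, solutions of least action. Put $L=\ln(1/\lambda)$. Then $\|\nabla u\|_2^2\sim\|u\|_p^p\sim1$. There is $\xi=\xi_\lambda>0$ such that $\xi^au(\xi\,\cdot)\to U$ in $D^{1,2}\cap L^q$ as $\lambda\to0$, and the following orders hold in the sense of $\sim$.*

| | $N\ge5$ | $N=4$ | $N=3$ |
|---|---|---|---|
| $\xi$ | $\lambda^{\sigma/2}$ | $(\lambda/L)^{\frac1{q-2}}$ | $\lambda^{\frac2{q-4}}$ |
| $u(0)$ | $\lambda^{-\frac1{q-2}}$ | $(\lambda/L)^{-\frac1{q-2}}$ | $\lambda^{-\frac1{q-4}}$ |
| $\lVert u\rVert_q^q$ | $\lambda^{\frac{p-q}{q-2}}$ | $(\lambda/L)^{\frac{4-q}{q-2}}$ | $\lambda^{\frac{6-q}{q-4}}$ |
| $\lVert u\rVert_2^2$ | $(p-q)\lambda^\sigma$ | $\lambda^{\frac2{q-2}}L^{-\frac{4-q}{q-2}}$ | $\lambda^{\frac2{q-4}}$ |
| $\delta$ | $(q-2)\lambda^\sigma$ | $\lambda^{\frac2{q-2}}L^{-\frac{4-q}{q-2}}$ | $\lambda^{\frac2{q-4}}$ |

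*If $N\ge5$, then moreover*

$$v_\lambda:=\lambda^{\frac1{q-2}}u(\lambda^{\sigma/2}\,\cdot)\to U_{\rho_0}\quad\text{in }H^1,\qquad \rho_0=(\kappa I_q/I_2)^{\sigma/2}. \tag{2}$$

The dependence of the implied constants on $q$ is settled in Section 5.

### Previous methods

The proof in [MM] is variational and was inspired by Moroz and Muratov [MMu]. It combines:

- minimax characterisations of the least action;
- energy estimates for truncated Talenti functions;
- a bubble decomposition of Palais–Smale sequences;
- barrier arguments;
- the uniform decay estimate of Akahori, Ibrahim, Ikoma, Kikuchi and Nawa [AIIKN], which is proved by Kelvin transform and Moser iteration.

For $N\ge5$, the idea of finding the scale by passing to the limit in the Pohozaev identity is already in [AIIKN]. In low dimensions, precise information on the scale was obtained by Coles and Gustafson [CG] for $N=3$ and by Akahori and Murata [AM] for $N=3,4$. Both use resolvent estimates for the resonant linearised operator.

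There is also an ODE technique that bounds a radial solution from above by a Talenti function. It goes back to Atkinson and Peletier [AP]; see also [KP, GS]. Wei and Wu [WW] applied it to normalised solutions of (1), together with variational estimates. Akahori, Ibrahim, Kikuchi, Shibata and Wei [AIKSW] applied it for $N=3$, $q<4$ and large $\lambda$, together with resolvent expansions.

### The result, and what is new

For a positive solution $u$, define $\xi$, $w$ and $\beta$ by

$$u(0)=b\,\xi^{-a},\qquad w(x)=\xi^au(\xi x),\qquad \beta=\lambda\,\xi^{a(p-q)}. \tag{3}$$

**Theorem 1.** *Let $u=u_\lambda$ be any family of positive $H^1$ solutions of (1). The following hold as $\lambda\to0$.*

**(i)** *$w\to U$ in $D^{1,2}$, and in $L^s$ for every $s\in(\frac N{N-2},\infty]$.*

**(ii)** *The scale satisfies*

$$\xi\simeq\begin{cases}(T\lambda)^{\sigma/2},& T=\kappa I_q/I_2,& N\ge5,\\[3pt] \big(T\lambda/\ln\tfrac1\lambda\big)^{\frac1{q-2}},& T=(q-2)\kappa I_q/(16\pi^2),& N=4,\\[3pt] (T\lambda)^{\frac2{q-4}},& T=\kappa I_q/(2\sqrt3\,\pi),& N=3.\end{cases}$$

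**(iii)** *With $\gamma=\frac N{q\sigma}$ for $N\ge4$ and $\gamma=\frac{3(q-4)}{2q}$ for $N=3$,*

$$\lambda\|u\|_q^q\simeq I_q\beta,\qquad \|u\|_2^2\simeq\kappa I_q\beta,\qquad \delta\simeq\gamma I_q\beta .$$

**(iv)** *If $N\ge5$, then (2) holds. Moreover, for $\lambda<\lambda_0(N)$ and all $q\in(2,p)$, with constants depending only on $N$,*

$$\|\nabla u\|_2^2\sim\|u\|_p^p\sim1,\qquad \|u\|_q^q\sim\lambda^{\frac{p-q}{q-2}},\qquad \|u\|_2^2\sim(p-q)\lambda^\sigma,$$

$$\delta\sim(q-2)\lambda^\sigma,\qquad u(0)\sim(p-q)^{-\frac{N-2}4}\lambda^{-\frac1{q-2}}.$$

Theorem A follows at once. Parts (i) and (iv) give its convergence statements, and substituting (ii) into (3) and (iii) gives the table.

The main contribution is the proof. Its first step, Lemma 1, is the known Atkinson–Peletier type bound $w\le U$, which we prove in full. We show that the whole theorem follows from this bound by calculus, in three steps.

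1. Inserting the bound back into the equation gives $U-C\beta\le w\le U$ on all of $\mathbb R^N$ (Lemma 2). This replaces the compactness arguments.
2. An identity with a quadratic remainder computes $\delta$ (Lemma 3). This replaces all the variational estimates.
3. In dimensions $3$ and $4$, where $U\notin L^2$, the mass of $w$ is computed directly (Section 4). This replaces the barriers and the resolvent expansions.

Minimality is never used, so the ground state hypothesis of Theorem A can be dropped. For ground states, we claim no priority for the constants in (ii); compare [AIIKN, CG, AM].

**Convention.** The constants $C$ and those in $O(\cdot)$ depend only on $N$ when $N\ge5$, and only on $q$ when $N=3,4$.

## 2. Comparison with the Talenti function

By (3), $w(0)=U(0)$ and

$$-\Delta w=w^{p-1}+E,\qquad E:=\beta w^{q-1}-\xi^2w. \tag{4}$$

Also

$$\|\nabla u\|_2=\|\nabla w\|_2,\quad \|u\|_p=\|w\|_p,\quad \|u\|_2^2=\xi^2\|w\|_2^2,\quad \lambda\|u\|_q^q=\beta\|w\|_q^q. \tag{5}$$

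**Lemma 1.** *For every $\lambda>0$,*

$$\|u\|_2^2=\kappa\lambda\|u\|_q^q,\qquad \lambda u(0)^{q-2}>1,\qquad w\le U.$$

*Proof.* Let $f(t)=t^{p-1}+\lambda t^{q-1}-t$, so that $u''+\frac{N-1}ru'+f(u)=0$. Put $M=u(0)$ and

$$H(r)=r^N\Big(\frac p2u'^2+uf(u)\Big)+Nr^{N-1}uu'.$$

Differentiate and use the equation. The terms in $u'^2$ cancel because $p(N-2)=2N$, and we get

$$H'=r^Nu'\big(uf'(u)-(p-1)f(u)\big)=r^N(-u')\,u\,\big[(p-q)\lambda u^{q-2}-(p-2)\big]. \tag{6}$$

We have $H(0)=H(\infty)=0$, and $\int_0^\infty r^N(-u')u^{s-1}\,dr=\frac Ns\int_0^\infty r^{N-1}u^s\,dr$ for $s=2,q$. Integrating (6) therefore gives the first claim, which is the Pohozaev identity.

The square bracket in (6) is strictly decreasing in $r$, and $\int_0^\infty H'\,dr=0$. So the bracket is first positive and then negative. Hence $H>0$ on $(0,\infty)$ and

$$\lambda M^{q-2}>\frac{p-2}{p-q}>1.$$

This is the second claim, and it implies $f(M)>M^{p-1}$.

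Now let $z=u^{-1/a}$, so that $z'=-\frac1au^{-p/2}u'$. The equation gives

$$\Big(\frac{z'}r\Big)'=\frac{H}{a\,r^{N+1}u^{p/2+1}}>0,\qquad \lim_{r\to0}\frac{z'}r=\frac{f(M)}{aNM^{p/2}}>\frac{M^{1/a}}{aN}.$$

Thus $z'\ge M^{1/a}r/(aN)$. By (3), $M^{2/a}=2aN\xi^{-2}$, so integration yields $z\ge M^{-1/a}(1+r^2/\xi^2)$. This says $u\le U_\xi$, that is, $w\le U$. ∎

In terms of $w$, the Pohozaev identity reads

$$\xi^2\|w\|_2^2=\kappa\beta\|w\|_q^q,\qquad\text{or equivalently}\qquad \xi^{a(q-2)}\|w\|_2^2=\kappa\lambda\|w\|_q^q. \tag{7}$$

The second claim of Lemma 1 says that $\xi^a<b\lambda^{1/(q-2)}$. Therefore

$$\xi\to0,\qquad \beta\le b^{p-q}\lambda^\sigma\to0. \tag{8}$$

**Lemma 2.** *The function $h=U-w$ satisfies $0\le h\le C\beta$ on $\mathbb R^N$.*

*Proof.* By Lemma 1 and (4), $h\ge0$ and

$$\Delta h=w^{p-1}-U^{p-1}+E\le\beta U^{q-1}.$$

Since $h$ is radial and $h(0)=0$,

$$h(r)=\frac1{N-2}\int_0^r\Big(1-\frac{s^{N-2}}{r^{N-2}}\Big)\,s\,\Delta h(s)\,ds\le\frac\beta{N-2}\int_0^\infty sU(s)^{q-1}\,ds .$$

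The last integral equals $b^{q-1}/\big((N-2)(q-1)-2\big)$. Under our hypotheses the denominator is positive, and it is at least $1$ if $N\neq4$. ∎

By (8) and Lemma 2, $w\to U$ uniformly. Since $0<w\le U$, dominated convergence gives $w\to U$ in $L^s$ for every $s>N/(N-2)$. In particular $\|w\|_q^q\to I_q$. Together with (5) and (7), this proves the first two formulas in (iii).

## 3. The energy defect

Put $\varepsilon=1/N$ and

$$\theta_s=\frac{\int Uw^{s-1}}{\int w^s},\qquad s\in[2,p].$$

**Lemma 3.** *We have $\|\nabla h\|_2^2\le C\beta$ and*

$$\delta=\beta\|w\|_q^q\Big[\frac N2(\theta_q-\kappa\theta_2)-(1-\kappa)\Big]+O(\beta^{1+\varepsilon}). \tag{9}$$

*Proof.* Multiply (4) by $w$ and by $U$, and integrate by parts. The exponential decay of $w$ and $w'$ justifies this. We obtain

$$\|\nabla w\|_2^2=\int w^p+\int wE,\qquad \int U^{p-1}w=\int\nabla U\cdot\nabla w=\int Uw^{p-1}+\int UE. \tag{10}$$

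By (7),

$$\int wE=(1-\kappa)\beta\|w\|_q^q,\qquad \int UE=(\theta_q-\kappa\theta_2)\beta\|w\|_q^q. \tag{11}$$

Using $w\le U$, Lemma 2 and $I_{p-1}<\infty$, we get the first claim:

$$\|\nabla h\|_2^2=I_p-2\int U^{p-1}w+\int w^p+\int wE\le2\int U^{p-1}h+\beta I_q\le C\beta .$$

Next, (10) gives the exact identity

$$\delta=\int(U^p-w^p)-\int wE=\frac N2\int UE-\int wE+\int U^p\,\varphi(w/U), \tag{12}$$

where

$$\varphi(t)=1-t^p-\frac N2\,(t-t^{p-1}).$$

The coefficient $N/2$ is chosen so that $\varphi$ has a double zero at $1$. Indeed, $\varphi(1)=0$ and $\varphi'(1)=-p+\frac N2(p-2)=0$. Hence $|\varphi(t)|\le C(1-t)^2$ on $[0,1]$. Since $0\le h\le\min(U,C\beta)$,

$$\Big|\int U^p\varphi(w/U)\Big|\le C\int U^{p-2}h^2\le C\beta^{1+\varepsilon}I_{p-1-\varepsilon}.$$

The last factor is finite because $p-1-\varepsilon>N/(N-2)$. Now (9) follows from (11) and (12). ∎

This completes the proof of (i).

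## 4. The mass, and the end of the proof

Since $\int w^q\le\int Uw^{q-1}\le I_q$, we have $\theta_q\to1$. So the bracket in (9) tends to

$$a(1-\kappa)=\frac N{q\sigma}\quad\text{if }\theta_2\to1,\qquad\qquad \frac12-2\kappa=\frac{3(q-4)}{2q}\quad\text{if }N=3\text{ and }\theta_2\to2.$$

To finish (iii), it therefore suffices to show that $\theta_2\to1$ for $N\ge4$ and $\theta_2\to2$ for $N=3$. To prove (ii), we find the asymptotics of $\|w\|_2^2$ and insert it in (7).

### Dimension $N\ge5$

Here $U\in L^2$, so (i) gives $w\to U$ in $H^1$. Thus $\|w\|_2^2\to I_2$ and $\theta_2\to1$. Since $a(q-2)=2/\sigma$, formula (7) gives $\xi^{2/\sigma}\simeq T\lambda$. This proves (ii) and (iii).

Moreover $v_\lambda=\rho^{-a}w(\cdot/\rho)$, where $\rho=\xi\lambda^{-\sigma/2}\to\rho_0$. Dilations act continuously on $H^1$, so (2) follows.

### Dimension $N=4$

Here $U=\sqrt8/(1+|x|^2)$. For $R\ge1$,

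$$\int_{|x|<R}U^2=16\pi^2\ln R+O(1),\qquad \int_{|x|<R}U\le CR^2 .$$

*Upper bound.* Integrate (1) over $\mathbb R^4$ and use $u^{q-1}\le u+u^3$. For $\lambda\le\frac12$ this gives $\int u\le3\int u^3$, which rescales to

$$\xi^2\int w\le3\int w^3\le3I_3.$$

Since $U\le\sqrt8\,\xi^2$ for $|x|\ge1/\xi$,

$$\int w^2\le\int Uw\le\int_{|x|<1/\xi}U^2+\sqrt8\,\xi^2\int w\le16\pi^2\ln\frac1\xi+C.$$

*Lower bound.* The upper bound and (7) give $\beta\le C\xi^2\ln\frac1\xi$ for small $\lambda$. By Lemma 2, $w^2\ge U^2-2Uh\ge U^2-C\beta U$. Integrating over $|x|<\beta^{-1/2}$ gives

$$\int w^2\ge8\pi^2\ln\frac1\beta-C\ge\big(16\pi^2-o(1)\big)\ln\frac1\xi .$$

Hence $\int w^2\simeq\int Uw\simeq16\pi^2\ln\frac1\xi$, and so $\theta_2\to1$. Now (7) reads

$$16\pi^2\,\xi^{q-2}\ln\frac1\xi\simeq\kappa I_q\lambda .$$

Taking logarithms gives $(q-2)\ln\frac1\xi\simeq\ln\frac1\lambda$. Substituting this back proves (ii).

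### Dimension $N=3$

Put $y=rw$ and $Y=rU=br/\sqrt{1+r^2}$. Then $0\le y\le Y\le b=3^{1/4}$, and $y\to Y$ pointwise. With $g=w^5+\beta w^{q-1}$, the equations for $w$ and $U$ become

$$-y''+\xi^2y=rg,\qquad -Y''=rU^5 .$$

The function $\psi=y'+\xi y$ satisfies $\psi'-\xi\psi=-rg$ and vanishes at infinity. Therefore

$$\psi(r)=\int_r^\infty e^{-\xi(s-r)}\,s\,g(s)\,ds .$$

We have $g\to U^5$ pointwise, and $0\le sg(s)\le CsU(s)^{q-1}\le C(1+s)^{2-q}$. Consequently

$$\psi(r)\to\int_r^\infty sU^5\,ds=Y'(r),\qquad 0\le\psi(r)\le C(1+r)^{3-q}.$$

This majorant is integrable because $q>4$, and $Y'$ is integrable too. Write $\xi y=\psi-y'$, integrate by parts using $y(0)=y(\infty)=0$, and apply dominated convergence:

$$\xi\int_0^\infty y^2\,dr=\int_0^\infty\psi y\,dr\ \longrightarrow\ \int_0^\infty Y'Y\,dr=\frac{\sqrt3}2,$$

$$\xi\int_0^\infty Yy\,dr=\int_0^\infty(Y\psi+Y'y)\,dr\ \longrightarrow\ 2\int_0^\infty Y'Y\,dr=\sqrt3 .$$

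Hence $\theta_2\to2$ and $\xi\|w\|_2^2\to2\sqrt3\,\pi$. Now (7) reads

$$2\sqrt3\,\pi\,\xi^{(q-4)/2}\simeq\kappa I_q\lambda,$$

which is (ii).

We have proved (i)–(iii) and (2), and hence Theorem A for each admissible $q$.

## 5. Dependence on $q$

### Proof of the uniform estimates in (iv)

Let $N\ge5$, so that all constants depend only on $N$. Then $2-\varepsilon>N/(N-2)$. For $s\in[2,p]$, the bound $h\le\min(U,C\beta)$ gives

$$0\le I_s-\int Uw^{s-1}\le I_s-\int w^s\le s\int U^{s-1}h\le C\beta^\varepsilon I_{s-\varepsilon}\le C\beta^\varepsilon. \tag{13}$$

So (7) and (9) become

$$\xi^{2/\sigma}=T\lambda\,\big(1+O(\beta^\varepsilon)\big),\qquad \delta=I_q\beta\Big(\frac N{q\sigma}+O(\beta^\varepsilon)\Big).$$

For $\lambda\le e^{-N}$, the function $\sigma\mapsto\sigma\lambda^{\varepsilon\sigma}$ decreases on $[1,\infty)$. By (8), $\sigma\beta^\varepsilon\le C\lambda^\varepsilon$. Thus all the formulas in (ii) and (iii) hold with relative error $O(\lambda^\varepsilon)$, uniformly in $q$. In particular, uniformly in $q$,

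$$\beta\simeq T^{\sigma-1}\lambda^\sigma,\qquad u(0)\simeq b\,(T^\sigma)^{-\frac{N-2}4}\lambda^{-\frac1{q-2}}.$$

The function $T(q)=\kappa I_q/I_2$ is $C^1$ on $[2,p]$, with $T(2)=1$ and $T(q)\sim p-q$. Hence

$$\ln T^{\sigma-1}=\frac{p-q}{q-2}\,\ln T(q)$$

has finite limits at both ends of $(2,p)$, and so it is bounded. It follows that $\beta\sim\lambda^\sigma$ and $T^\sigma\sim p-q$.

Since $I_q\sim1$, $\kappa\sim p-q$ and $\gamma\sim q-2$, we obtain the stated estimates for $\|u\|_q^q$, $\|u\|_2^2$, $\delta$ and $u(0)$. Finally, $\|\nabla u\|_2^2=I_p-\delta\sim1$, and $\|u\|_p^p\sim1$ by (13). This completes the proof of Theorem 1. ∎

### No further uniformity is possible

The notational convention in [MM] asks that the constants in $\sim$ be independent of $q$. We check that our proof gives this for every estimate in Theorem A for which it is true.

For $N\ge5$, part (iv) gives it for all the integral estimates. It fails for $u(0)$, and hence for $\xi$, because of the factor $(p-q)^{-(N-2)/4}$.

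For $N=3,4$, it holds for $\|\nabla u\|_2^2\sim\|u\|_p^p\sim1$. Indeed, (8) and the explicit constant in Lemma 2 give $h\le C_N\sigma\lambda^\sigma\le C_N\lambda$ for $\lambda\le1/e$, with $C_N$ depending only on $N$. So $\|u\|_p^p\to I_p$ uniformly in $q$. Also, by Lemma 1 and $u^q\le u^2+u^p$,

$$0\le\|\nabla u\|_2^2-\|u\|_p^p=\int(\lambda u^q-u^2)\le\lambda I_p .$$

For $N=3,4$, the constants in the table must depend on $q$:

- If $N=4$, then $I_q=8^{q/2}\pi^2/\big((q-1)(q-2)\big)$, so $T\to\frac12$ as $q\downarrow2$.
- If $N=3$, then $I_4=3\pi^2$, so $T\to\sqrt3\,\pi/8<1$ as $q\downarrow4$.

In both cases the exponent of $T$ in (ii) tends to infinity. By (3) and (iii), the leading constants of $\xi$, $\|u\|_q^q$, $\|u\|_2^2$ and $\delta$ then tend to $0$, and that of $u(0)$ tends to infinity. These entries of Theorem A must therefore be read with $q$ fixed, as proved in Section 4.
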